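\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Theorem]{Example}
\newcommand{\pf}{\medskip\noindent{\sc Proof: }}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bt}{\,\underline{\otimes}\,}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\numberwithin{equation}{section}

\title[Counting Irreducible Representations]{Counting the Irreducible Representations of Pointed Hopf Algebras at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

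\begin{document}
\begin{abstract}
Let $H$ be the pointed Hopf algebra obtained by linking two quantum Borel algebras along a common part of their Dynkin diagrams, at a root of unity of odd order $\ell$. We determine the number of irreducible $H$-modules over every character of the $\ell$-center. It is an average, with respect to Euler characteristic, of numbers of fixed points of Weyl group elements, taken over pairs of Borel subgroups of the common Levi subgroup.

This counts the irreducible modules of the corresponding finite-dimensional pointed Hopf algebras for arbitrary root vector parameters. For the De Concini--Kac quantum groups it gives a count by Springer fibers, with no need for $\ell$ to be a prime power or to exceed the Coxeter number.
\end{abstract}
\maketitle

\section*{Introduction}
This paper counts the irreducible representations of a class of pointed Hopf algebras in the cases where highest weights no longer describe them. The finite-dimensional pointed Hopf algebras $u(\mathcal D,\lambda,\mu)$ in the classification of Andruskiewitsch and Schneider \cite{AS} depend on linking parameters $\lambda$ and root vector parameters $\mu$. Radford and Schneider \cite{RS1,RS2} studied quotients of two-cocycle twists $(U{\otimes}A)^\sigma$, which account for $\mu=0$, and parameterized their irreducible modules by characters. Their method needs nilpotent skew-primitive generators. When $\mu\neq0$ a module need not have a highest weight vector, and the number of irreducible modules changes.

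Two extreme cases have been studied in depth. Without linking, the theory of De Concini, Lyubashenko and Procesi \cite{DL,DP} applies and the answer depends on Bruhat cells. When all vertices are linked one meets the non-restricted representations of the De Concini--Kac quantum group \cite{DKP}. These have been approached through quantum versions \cite{BK,T2} of the localization theorem of \cite{BMR}. The equivalences obtained there concern regular central characters, and \cite{T2} takes $\ell$ to be a prime power. We know of no earlier count for a partial linking.

We treat two Dynkin diagrams linked along an arbitrary common subdiagram. They define reductive groups $G_1,G_2$ with a common Levi subgroup $L$, whose flag variety is $Y$ and whose Weyl group is $W_J$. A character $m$ of the $\ell$-center is a pair $(m_1,m_2)\in G_1{\times}G_2$. For $x,y\in Y$ let $w_k$ be the relative position of $x$ and $m_ky$ in the flag variety of $G_k$. Our main result, Theorem \ref{ThmMain}, says that the number of irreducible modules over $m$ is
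$$
\frac{1}{|W_J|^2}\int_{Y\times Y}\big|\Lambda^{w_2^{-1}w_1}\big|\,d\chi ,
$$
where $\Lambda$ is the weight lattice modulo $\ell$. No localization theorem is used. We adapt Panin's computation of the $K$-theory of twisted flag varieties \cite{Pa}, and then observe that two quantum flag varieties undo the linking.

We do not compute the dimensions of the modules. Nor do we treat every datum of \cite{AS}: the braiding within each of the two halves is symmetric here, and all of it comes from one root of unity.

Section \ref{SecPrelim} defines the Hopf algebras and recalls the quantum flag variety. Section \ref{SecType} attaches Weyl group elements to certain graded algebras. Section \ref{SecFlag} proves an integration formula for an arbitrary finite-dimensional comodule algebra over a small quantum group. The main theorem is in Section \ref{SecMain}, and Section \ref{SecApp} contains applications and examples.

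The ground field is $\C$. We write $\Irr(A)$ for the set of isomorphism classes of finite-dimensional irreducible left $A$-modules and $\chi$ for the Euler characteristic with compact supports. For a constructible function $n$ we set $\int n\,d\chi=\sum_c c\,\chi(n^{-1}(c))$. The coproduct is written $\Delta(h)=h_{(1)}{\otimes}h_{(2)}$.

\section{Preliminaries}\label{SecPrelim}
Let $\ell\geq3$ be odd and let $q$ be a primitive $\ell$-th root of unity. Let $\Gamma$ be a free abelian group of finite rank with a symmetric rational bilinear form whose values have denominators prime to $\ell$. The form induces a $\Z/\ell$-valued form on $\Lambda=\Gamma/\ell\Gamma$, so $q^{(\gamma,\gamma')}$ is defined. Let $I_1,I_2$ be finite sets, put $J=I_1\cap I_2$, and choose $\alpha_i\in\Gamma$ for $i\in I_1\cup I_2$. We assume:
\begin{enumerate}
\item[(A.1)] The form on $\Lambda$ is non-degenerate, and each $d_i=(\alpha_i,\alpha_i)/2$ is invertible modulo $\ell$.
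\item[(A.2)] For $k=1,2$ the $\alpha_i$ and $\alpha_i^\vee=(\alpha_i,-)/d_i$, where $i\in I_k$, are the simple roots and coroots of a connected reductive group $G_k$ with maximal torus $T={\rm Hom}(\Gamma,\C^\times)$.
\item[(A.3)] The common Levi subgroup $L$ belonging to $J$ has a simply connected derived group.
\end{enumerate}
For instance, $\Gamma$ may be the weight lattice of a simple Lie algebra and $I_1,I_2$ any two sets of simple roots, provided $\ell$ is prime to the $d_i$ and to the determinant of the Cartan matrix. In general the two diagrams need not lie in one diagram of finite type.

We write $B_k^\pm=TN_k^\pm$ and $B_L^\pm=TN_L^\pm$ for the standard Borel subgroups. The Weyl groups $W_1,W_2,W_J$ act on $\Lambda$, and $w_J$ is the longest element of $W_J$.

\subsection{The Hopf Algebra $H$}
For $a,b\in\C$ let $H(a,b)$ be generated by the group algebra of $\Gamma$, with basis $K_\gamma$, and by elements $e_i$ ($i\in I_1$) and $f_j$ ($j\in I_2$) of weights $|e_i|=\alpha_i$ and $|f_j|=-\alpha_j$. The relations are $K_\gamma hK_\gamma^{-1}=q^{(\gamma,|h|)}h$, the quantum Serre relations among the $e_i$ and among the $f_j$, and
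\begin{equation}\label{EqLink}
e_if_j-q^{-(\alpha_i,\alpha_j)}f_je_i=\delta_{ij}(a-bK_i^2),
\end{equation}
where $K_i=K_{\alpha_i}$. Let $U^+$ and $U^-$ be generated by the $e_i$ and by the $f_j$ respectively. Multiplication identifies $H(a,b)$ with $U^+{\otimes}U^-{\otimes}\C\Gamma$. The rules
$$
\Delta(K_\gamma)=K_\gamma{\otimes}K_\gamma,\qquad \Delta(h)=h{\otimes}1+K_i{\otimes}h,\qquad S(h)=-K_i^{-1}h,
$$
for $h=e_i$ or $f_i$, together with $S(K_\gamma)=K_\gamma^{-1}$, define algebra maps $\Delta:H(a,c)\to H(a,b){\otimes}H(b,c)$ and $S:H(a,b)\to H(b,a)^{op}$. Thus $H=H(1,1)$ is a pointed Hopf algebra. It is a quotient of a twist $(U{\otimes}A)^\sigma$ as in \cite{RS1}. The Hopf algebra $H(0,0)$ is its unlinked counterpart.

Let $Z$ be generated by the $K_\gamma^{\ell}$ and the $\ell$-th powers of the root vectors of $U^+$ and $U^-$. It is a central Hopf subalgebra of both $H$ and $H(0,0)$, and both are free of finite rank over it. By \cite{DKP,DL},
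\begin{equation}\label{EqM}
M=\Spec Z\simeq\{(z_1t^{-1},z_2t)\mid z_1\in N_1^-,\ z_2\in N_2^+,\ t\in T\}
\end{equation}
as algebraic groups, where $Z\cap U^+=\cO(N_1^-)$ and $Z\cap U^-=\cO(N_2^+)$. This identification is fixed up to rescaling the simple root subgroups; we normalize it below. We write $H_m$, $U^+_z$ and $U^-_z$ for the fibers of these algebras at points of $M$, $N_1^-$ and $N_2^+$. Then $\Irr(H)$ is the disjoint union of the sets $\Irr(H_m)$.

\subsection{The Quantum Flag Variety}\label{SubFlag}
The facts in this subsection are standard; see \cite{DL,J,T1}. Let $L_q$ be Lusztig's form of the quantum group of $L$, and let $u$ be its small quantum group. Every $L_q$-module is an $H$-module through the Hopf algebra map $H\to u$ which sends $e_i\mapsto E_i$ and $f_i\mapsto(q^{-d_i}-q^{d_i})F_iK_i$ for $i\in J$ and kills the other $e_i,f_j$. On $Z$ this map is the counit.

The quantized function algebra $\cO_q(L)$ is finite over its central subalgebra $\cO(L)$. It contains $R=\bigoplus_\lambda\nabla(\lambda)$, the sum of the dual Weyl modules. The algebra $R$ is finite over the central subalgebra $R_0$, the multihomogeneous coordinate ring of the flag variety $Y$ of $L$. On $R_0$ the Hopf algebra $u$ acts trivially, and $E_i^{(\ell)},F_i^{(\ell)}$ act as the Chevalley generators of ${\rm Lie}\,L$. Localizing $R$ over $R_0$ in degree zero gives a locally free sheaf $\cQ$ of $\cO_Y$-algebras on which $u$ acts.

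Let $Y_1$ and $Y_2$ be the open orbits of $N_L^-$ and $N_L^+$ on $Y$. Let $U_J^\pm\subseteq U^\pm$ be generated by the $e_i$, respectively the $f_i$, with $i\in J$. There are algebra isomorphisms
$$
\iota:U_J^+\to\cQ(Y_1),\qquad \iota:U_J^-\to\cQ(Y_2)
$$
carrying $Z\cap U_J^\pm$ onto the regular functions. For $h=e_i$ on $Y_1$, and for $h=f_i$ on $Y_2$, the action is inner:
\begin{equation}\label{EqInner}
h{\cdot}a=\iota(h)a-(K_i{\cdot}a)\iota(h).
\end{equation}
The opposite generators act as the skew derivations which contract the first tensor factor of the coproduct, and $e_i{\cdot}\iota(f_j)=\delta_{ij}$. Their divided powers therefore act on $\Spec(Z\cap U_J^\pm)$ by left translations. We normalize (\ref{EqM}) so that the two maps $\iota$ correspond to the orbit maps of $N_L^-$ through $B_L^+$ and of $N_L^+$ through $B_L^-$.

Put $Y^\circ=Y_1\cap Y_2$. By (\ref{EqInner}), on $Y^\circ$ we have
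$$
\iota(e_i)\iota(f_j)-q^{-(\alpha_i,\alpha_j)}\iota(f_j)\iota(e_i)=e_i{\cdot}\iota(f_j)=\delta_{ij}.
$$
Consequently $\iota$ extends to an algebra map
\begin{equation}\label{EqIota}
\iota:H(1,0)\longrightarrow\cQ(Y^\circ)\rtimes\Gamma
\end{equation}
which fixes the $K_\gamma$ and kills the generators with index outside $J$.

\section{Graded Algebras and Elements of the Weyl Group}\label{SecType}
Let $A$ be a finite-dimensional $\Lambda$-graded algebra. Its radical is graded. Write $\overline A$ for the semisimple quotient, and for $\beta,\eta\in\Lambda$ put
$$
Z_A(\beta,\eta)=\{a\in\overline A_\beta\mid ab=q^{(\eta,|b|)}ba\ \mbox{for all homogeneous }b\in\overline A\}.
$$
Let $w$ be an isometry of $\Lambda$. We say that $A$ has {\em type} $w$ if $Z_A(\lambda-w\lambda,\lambda+w\lambda)$ is one-dimensional for all $\lambda\in\Lambda$ and all other $Z_A(\beta,\eta)$ vanish. Since $\ell$ is odd, different $\lambda$ give different pairs.

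Let $A\bt B$ be the tensor product in which $ba=q^{(|a|,|b|)}ab$ for $a\in A$ and $b\in B$, with the total grading. Let $A\rtimes\Lambda$ be the smash product in which $K_\gamma aK_\gamma^{-1}=q^{(\gamma,|a|)}a$.

\begin{Lemma}\label{LemType}
Suppose that $A$ has type $v$ and $B$ has type $w$. Then:
\begin{enumerate}
\item[a)] $A\bt B$ has type $vw$.
\item[b)] $A^{op}$ has type $v^{-1}$.
\item[c)] $|\Irr(A\rtimes\Lambda)|=|\Lambda^v|$.
\end{enumerate}
\end{Lemma}

\pf In characteristic zero, cocycle twists and smash products by finite abelian groups preserve semisimplicity. So we may assume that $A$ and $B$ are semisimple.

The conditions defining $Z_{A\bt B}(\beta,\eta)$ are bihomogeneous. Hence this space is the sum of the $Z_A(\beta',\eta'){\otimes}Z_B(\beta'',\eta'')$ with $\beta=\beta'+\beta''$ and $\eta=\eta'+\beta''=\eta''-\beta'$. Write $(\beta',\eta')=(\lambda'-v\lambda',\lambda'+v\lambda')$ and $(\beta'',\eta'')=(\lambda-w\lambda,\lambda+w\lambda)$. The condition on $\eta$ says that $\lambda'=w\lambda$, and then $(\beta,\eta)=(\lambda-vw\lambda,\lambda+vw\lambda)$. This gives part a).

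Passing to $A^{op}$ replaces $\eta$ by $-\eta$, which gives part b). The center of $A\rtimes\Lambda$ is $\bigoplus_\gamma Z_A(0,-\gamma)K_\gamma$, which gives part c). \qed

\medskip
The next result restates part of the theory of \cite{DP}. We include a proof, since we need it for all $\ell$ allowed by (A.1).

\begin{Prop}\label{PropCell}
\begin{enumerate}
\item[a)] If $z\in N_1^-\cap B_1^+wB_1^+$ then $U^+_z$ has type $w$.
\item[b)] If $z\in N_2^+\cap B_2^-wB_2^-$ then $U^-_z$ has type $w^{-1}$.
\end{enumerate}
\end{Prop}

\pf Part b) is part a) for the negated form and roots, and negating the form replaces $\eta$ by $-\eta$. To prove part a), put $A=U^+_z$.

Let $V,V'$ be simple graded $A$-modules, viewed as modules over the Hopf algebra $U^+\rtimes\Gamma$. The algebra $Z\cap(U^+\rtimes\Gamma)$ acts on $V^*{\otimes}V'$ by the counit, so $V^*{\otimes}V'$ has a one-dimensional submodule. Hence $V'$ is a shift of $V$, and $\overline A$ is graded simple. Equivalently, the characters of $\Lambda$ permute $\Irr(A)$ transitively. Now $\sum_\beta\dim Z_A(\beta,\eta)$ is the number of simple modules fixed by the character $q^{(\eta,-)}$. By Burnside's lemma,
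$$
\sum_{\beta,\eta}\dim Z_A(\beta,\eta)=|\Lambda|.
$$
It therefore suffices to show that $Z_A(\lambda-w\lambda,\lambda+w\lambda)\neq0$ for every dominant $\lambda\in\Gamma$.

Identify $U^+$ with the sections of the quantum flag variety of $G_1$ on the big cell. Division by the lowest weight vector embeds the dual Weyl module of lowest weight $-\lambda$ as a subspace $C_\lambda\subseteq U^+$. By (\ref{EqInner}) this subspace is stable under the operators
\begin{equation}\label{EqAd}
a\mapsto e_ia-q^{(|a|-2\lambda,\alpha_i)}ae_i .
\end{equation}
The space $C_{\ell\lambda}\cap Z$ consists of the classical matrix coefficients $z'\mapsto\langle\xi,z'v_\lambda\rangle$, where $v_\lambda$ is a highest weight vector. The $\ell$-th power of the extremal vector of $C_\lambda$ of weight $\lambda-w\lambda$ is a non-zero multiple of the corresponding classical coefficient, which does not vanish at $z$.

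Order the root lattice by a generic linear function that is positive on the simple roots. Choose $a\in C_\lambda$ of largest weight $\beta$ with non-zero image in $\overline A$. The operators (\ref{EqAd}) kill this image, so it lies in $Z_A(\beta,2\lambda-\beta)$. It is a unit, because $\overline A$ is graded simple.

The extremal vector shows that $\beta\geq\lambda-w\lambda$. Suppose the inequality is strict. The homogeneous coordinate ring is finite over the classical one, so $a^\ell$ satisfies a monic equation whose lower coefficients lie in $C_{n\ell\lambda}\cap Z$ and have weight $n\ell\beta$, for various $n\geq1$. They all vanish at $z\in B_1^+wB_1^+$. Then $a$ is nilpotent in $\overline A$, a contradiction. Thus $\beta=\lambda-w\lambda$. \qed

\section{Simple Modules of Comodule Algebras and the Flag Variety}\label{SecFlag}
For a noetherian $\C$-linear abelian category $\cN$ and an odd prime $p$, let $\bK(\cN)$ be its $K$-theory with coefficients in $\Z/p$ and with the Bott element inverted. This is a $\Z/2$-graded vector space. When it is finite-dimensional, let $e(\cN)$ be its Euler characteristic.

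\begin{Lemma}\label{LemEuler}
Let $\mathcal A$ be a coherent sheaf of algebras on a variety, and let $n(x)$ be the number of simple modules of its fiber at $x$. Then $n$ is constructible, and $e({\rm coh}\,\mathcal A)=\int n\,d\chi$ for all large $p$.
\end{Lemma}

\pf Choose a finite stratification by smooth connected affine varieties $X_s$ such that $\mathcal A|_{X_s}$, modulo a nilpotent ideal, is an Azumaya algebra over a finite \'etale cover $X_s'$ of $X_s$. On $X_s$ the function $n$ is the degree of this cover.

By Quillen's localization and d\'evissage theorems \cite{Q}, $e({\rm coh}\,\mathcal A)$ is the sum of the contributions of these Azumaya algebras. If $p$ does not divide their ranks, they have the same $K$-theory modulo $p$ as their centers \cite{HM}. Thomason's descent spectral sequence \cite{Th} gives $e({\rm coh}\,X_s')=\chi(X_s')$. Finally, $\chi$ is multiplicative in finite \'etale covers. \qed

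\medskip
Now let $C$ be any finite-dimensional left $u$-comodule algebra. The smash product $\cQ\#C$, in which $ca=(c_{(-1)}{\cdot}a)c_{(0)}$, is a coherent sheaf of algebras on $Y$. Negron and Pevtsova \cite{NP} study the case $C=u$ for other purposes. The result below is an analog of Panin's theorem \cite{Pa}.

\begin{Prop}\label{PropFlag}
Let $n(x)$ be the number of simple modules of the fiber of $\cQ\#C$ at $x\in Y$. Then
$$
|W_J|\,|\Irr(C)|=\int_Yn\,d\chi .
$$
\end{Prop}

\pf Let $B$ be the Borel subalgebra of $L_q$ from which dominant weights induce to dual Weyl modules. For a standard parabolic $P$ with $B\subseteq P\subseteq L_q$, let $\cN_P$ be the category of finitely generated $\cO_q(L)\#C$-modules with a compatible integrable action of $P$. Here $C$ acts on $\cO_q(L)$ through one regular action and $P$ through the other.

The fundamental theorem of Hopf modules identifies $\cN_{L_q}$ with the category of finite-dimensional $C$-modules. Also $\cN_B\simeq{\rm coh}(\cQ\#C)$. To see this, first take invariants under the Frobenius kernel of $B$, which is an equivalence by Hopf--Galois descent \cite{Sch}, and then descend along $L\to Y$. By Lemma \ref{LemEuler} it suffices to prove that
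\begin{equation}\label{EqK}
\bK(\cN_B)\simeq\bK(\cN_{L_q})^{\oplus|W_J|}.
\end{equation}

Derived induction maps $D^b(\cN_B)$ to $D^b(\cN_P)$. Indeed, this holds for the objects $(\cO_q(L)\#C){\otimes}E$ with $E$ a finite-dimensional $B$-module, by the tensor identity. Every object is a quotient of one of these, and induction has finite cohomological dimension. Let $D_P$ be derived induction to $P$ followed by restriction to $B$. Write $D_i$ when $P$ is the minimal parabolic of $i\in J$, and $D$ when $P=L_q$. Let $e^\lambda$ denote tensoring on the right with the character $\C_\lambda$ of $B$.

We claim that the following hold on $\bK(\cN_B)$:
\begin{enumerate}
\item[(i)] $D_i^2=D_i$, and $D_ie^\lambda=e^\lambda D_i$ if $\alpha_i^\vee(\lambda)=0$.
\item[(ii)] $D_ie^\lambda=e^{s_i\lambda}D_i+e^\lambda$ if $\alpha_i^\vee(\lambda)=1$.
\item[(iii)] $D_P=D_{i_1}\cdots D_{i_r}$ for every reduced expression of the longest element of the Weyl group of $P$.
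\end{enumerate}
Part (i) follows from the tensor identity and $R\Ind\,\C=\C$. Parts (ii) and (iii) come from the natural maps
$$
D_i(E){\otimes}\C_{s_i\lambda}\to D_i(E{\otimes}\C_\lambda)\to E{\otimes}\C_\lambda,\qquad D_P(E)\to D_{i_1}\cdots D_{i_r}(E).
$$
We must see that the first is an exact triangle and the second an isomorphism. These are statements about the underlying $B$-modules. All the functors commute with direct limits and with tensoring on the left by $L_q$-modules. The indecomposable injective $B$-modules are direct limits of modules $\nabla(\nu){\otimes}\C_\mu$ with $\mu$ dominant. So it is enough to take $E=\C_\mu$ with $\mu$ dominant.

For such $E$ the first sequence is multiplication by the lowest weight vector of the two-dimensional module $\Ind\,\C_\lambda$, followed by evaluation, and it is exact. The second statement is the quantum Kempf--Demazure theorem: both sides are the dual Demazure module, placed in degree zero. See \cite[Section 5]{APW}, and for arbitrary $q$ see \cite{RH}, which rests on the string property of Demazure crystals \cite{Ka}. This proves the claim.

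Consider the ring generated by $\Z[\Gamma]$ and symbols $D_i$, subject to (i), (ii) and the braid relations contained in (iii). By (A.3) it is spanned as a left $\Z[\Gamma]$-module by elements $D_w$, $w\in W_J$. It acts on $\Z[\Gamma]$ by Demazure operators, which are linearly independent, so this action is faithful.

Again by (A.3), $\Z[\Gamma]$ is free of rank $|W_J|$ over $\Z[\Gamma]^{W_J}$, and the pairing $(a,b)\mapsto D_{w_J}(ab)$ is perfect \cite{St,KL}. For dual bases $\{a_v\}$ and $\{b_v\}$ the operator $\sum_va_vD_{w_J}b_v$ is the identity of $\Z[\Gamma]$. By faithfulness and (iii),
$$
\sum_va_vDb_v=1\qquad\mbox{on }\bK(\cN_B).
$$
On the other hand, the tensor identity and Weyl's character formula give $R\Ind(b_va_{v'}k)=\delta_{vv'}k$ for $k\in\bK(\cN_{L_q})$. Thus $(k_v)\mapsto\sum_va_vk_v$ and $k\mapsto(R\Ind(b_vk))$ are inverse to each other, and (\ref{EqK}) follows. \qed

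\section{The Main Result for the Algebras $H_m$}\label{SecMain}
The algebra $H$ is a $u$-comodule algebra on both sides, so we can attach a quantum flag variety on each side. On $X=Y{\times}M{\times}Y$ let
$$
\cH=\cQ{\otimes}H{\otimes}\cQ^{op}.
$$
Here $\cQ$ and $\cQ^{op}$ commute, and
$$
ha=(h_{(1)}{\cdot}a)h_{(2)},\qquad hb=(h_{(2)}{\cdot}b)h_{(1)}
$$
for $h\in H$, $a\in\cQ$ and $b\in\cQ^{op}$. This is a locally free sheaf of $\cO_X$-algebras. Let $n(x,m,y)$ be the number of simple modules of its fiber at $(x,m,y)$.

The sheaf $\cQ^{op}$, with the action of $u^{cop}$, is the quantum flag variety for the negated form. So Proposition \ref{PropFlag} applies to the group $L{\times}L$ and the algebra $C=H_m$, and gives
\begin{equation}\label{EqTwoFlags}
|W_J|^2\,|\Irr(H_m)|=\int_{Y\times Y}n(x,m,y)\,d\chi .
\end{equation}

It remains to compute $n$. Identify $Y$ with $L/B_L^+$. Put $B_1=B_1^+$ and $B_2=w_JB_2^-w_J$, so that both contain $B_L^+$. For $w_k\in W_k$ define
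$$
X(w_1,w_2)=\{(x,m,y)\in X\mid x^{-1}m_ky\in B_kw_kB_k\ \mbox{ for }k=1,2\}.
$$
These sets partition $X$. We first work on the open set $X^\circ=Y^\circ{\times}M{\times}Y^\circ$, where the linking disappears.

\begin{Lemma}\label{LemOpen}
On $X(w_1,w_2)\cap X^\circ$ the function $n$ equals $|\Lambda^{w_2^{-1}w_1}|$.
\end{Lemma}

\pf Write $\cQ^\circ=\cQ(Y^\circ)$. Identify $(\cQ^\circ\rtimes\Gamma)^{op}$ with $\cQ^{\circ\,op}\rtimes\Gamma$ by inverting the $K_\gamma$. Then $\iota'=\iota{\circ}S$ is an algebra map from $H(0,1)$ to $\cQ^{\circ\,op}\rtimes\Gamma$. Composing the iterated coproduct
$$
H\longrightarrow H(1,0){\otimes}H(0,0){\otimes}H(0,1)
$$
with $\iota{\otimes}{\rm id}{\otimes}\iota'$ gives an algebra map
$$
\Phi:H\longrightarrow(\cQ^\circ\rtimes\Gamma){\otimes}H(0,0){\otimes}(\cQ^{\circ\,op}\rtimes\Gamma).
$$
It sends $K_\gamma$ to $K_\gamma{\otimes}K_\gamma{\otimes}K_\gamma$. For $h=e_i$ or $f_i$,
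$$
\Phi(h)=\iota(h){\otimes}1{\otimes}1+K_i{\otimes}h{\otimes}1-K_i{\otimes}K_i{\otimes}\iota(h)K_i .
$$
By (\ref{EqInner}) the cross relations of $\cH$ hold between these elements and the outer copies of $\cQ^\circ$ and $\cQ^{\circ\,op}$. So $\Phi$ extends to $\cH(X^\circ)$.

Filter $H$ by degree in the $e_i$ and $f_j$. The leading term of $\Phi(h)$ is $\tilde h=K_i{\otimes}h{\otimes}1$. Hence $\Phi$ is an isomorphism onto the subalgebra generated by $\cQ^\circ$, $\cQ^{\circ\,op}$, the $\Phi(K_\gamma)$ and the $\tilde h$. The last two families generate a copy of $H(0,0)$.

For $x\in Y^\circ$ let $\nu(x)=(\nu_1(x),\nu_2(x))\in N_L^-{\times}N_L^+\subseteq M$ be given by
$$
x=\nu_1(x)B_L^+=\nu_2(x)w_JB_L^+ .
$$
On $Z$, the coproduct, $\iota$ and $\iota'$ correspond to multiplication in $M$, to $x\mapsto\nu(x)$ and to $y\mapsto\nu(y)^{-1}$. So the fiber of $\cH$ at $(x,m,y)$ is the fiber of the image of $\Phi$ in which the copy of $H(0,0)$ has central character
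\begin{equation}\label{EqTilde}
\tilde m=\nu(x)^{-1}m\,\nu(y).
\end{equation}
Write $\tilde m=(z_1t^{-1},z_2t)$. If $(x,m,y)\in X(w_1,w_2)$ then $z_1\in B_1^+w_1B_1^+$ and $z_2\in B_2^-w_Jw_2w_JB_2^-$.

Let $a,e,f$ be homogeneous elements of $\cQ^\circ$ and of the new copies of $U^+$ and $U^-$. They satisfy
$$
af=q^{(|a|,|f|)}fa,\qquad ef=q^{(|e|,|f|)}fe,\qquad ea=q^{(|e|,|a|)}ae,
$$
and all of them commute with $\cQ^{\circ\,op}$. In the fiber, rescale the $K_\gamma$ so that $K_\gamma^\ell=1$. Replace each homogeneous $b\in\cQ^{op}_y$ by $q^{(|b|,|b|)/2}bK_{|b|}$; this replacement is multiplicative. The fiber is then
$$
\big(U^-_{z_2}\bt\cQ_x\bt U^+_{z_1}\bt\cQ_y^{op}\big)\rtimes\Lambda .
$$
Since $x\in Y^\circ$, we have $\nu_1(x)\in B_L^+w_JB_L^+$. So $\cQ_x$ has type $w_J$ by Proposition \ref{PropCell}, and so does $\cQ_y^{op}$ by part b) of Lemma \ref{LemType}. By part a) of that lemma the product has type
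$$
(w_Jw_2w_J)^{-1}w_Jw_1w_J=w_Jw_2^{-1}w_1w_J .
$$
Part c) completes the proof. \qed

\medskip
The boundary of $X^\circ$ cannot be ignored in (\ref{EqTwoFlags}). The next two lemmas carry the formula across it.

\begin{Lemma}\label{LemDense}
$X(w_1,w_2)\cap X^\circ$ is dense in $X(w_1,w_2)$.
\end{Lemma}

\pf Let $P_k=LB_k$, and let $E\subseteq P_1{\times}P_2$ be the group of pairs with equal images in $L$. It acts transitively on $Y$. The Lie algebras of $M$ and $E$ are complementary in that of $G_1{\times}G_2$.

Let $(x,m,y)\in X(w_1,w_2)$. For $r\in E$ near $1$ we can write $rm=m'r'$ with $m'\in M$ near $m$ and $r'\in E$ near $1$. The point $(rx,m',r'y)$ again lies in $X(w_1,w_2)$, and $rx\in Y^\circ$ for general $r$. A further small move, using the factorization in the other order, brings $y$ into $Y^\circ$ as well. \qed

\begin{Lemma}\label{LemFlow}
For every point of $X(w_1,w_2)$ there is a point of $X(w_1,w_2)\cap X^\circ$ at which $\cH$ has an isomorphic fiber.
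\end{Lemma}

\pf We use the quantum coadjoint action \cite{DKP} in the manner of \cite{BG}. All our algebras deform when $q^{(\gamma,\gamma')}$ is multiplied by $\exp(\epsilon(\gamma,\gamma'))$, and $\Phi$ deforms with them. For $h=e_i$ or $f_i$ with $i\in J$, the limit
$$
\delta_h=\lim_{\epsilon\to0}\epsilon^{-1}[h^\ell,-]
$$
is a derivation of $R{\otimes}H{\otimes}R^{op}$. It preserves $Z$, by the results of \cite{DKP} applied to $G_1$ and $G_2$.

Let $a\in R_0$ be a weight vector, and let $\mathbf h\in{\rm Lie}\,L$ be the Chevalley generator corresponding to $h$. Expand $\Delta(h^\ell)$ by the $q$-binomial theorem. The middle terms contribute only in order $\epsilon^2$, because their coefficients vanish at $\epsilon=0$ and $u$ acts trivially on $a$. It follows that
\begin{equation}\label{EqDelta}
\delta_h(a)\in c\,\mathbf h{\cdot}a+\C h^\ell a\qquad\mbox{or}\qquad \delta_h(a)=c\,K_i^\ell\,\mathbf h{\cdot}a
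\end{equation}
with $c\neq0$, according as $a$ lies in the left or the right copy of $R_0$. So $\delta_h$ is a derivation of $\cH$ lying over a vector field on $X$. Parallel transport shows that the fibers of $\cH$ along an integral curve are isomorphic algebras. The same holds along the orbits of $T$, which acts on $\cH$ through the weight grading. By a {\em leaf} we mean an orbit under these local flows and $T$.

We show first that each $X(w_1,w_2)$ is a union of leaves. Let $X_{\leq}$ be the closed union of the $X(v_1,v_2)$ with $v_k\leq w_k$ in the Bruhat order determined by $B_k$. In the coordinates $(x,\tilde m,y)$ of (\ref{EqTilde}), the set $X_{\leq}\cap X^\circ$ is defined by the ideals of two Bruhat varieties in $N_1^-$ and $N_2^+$. These are homogeneous Poisson ideals of $Z\cap U^\pm$ \cite{DP}. Homogeneous elements in different factors of the image of $\Phi$ commute up to scalars, also after deformation. So the Poisson bracket of two such central elements is a multiple of their product, and the ideal of $X_\leq\cap X^\circ$ is Poisson and homogeneous. By Lemma \ref{LemDense}, $X_\leq$ is the closure of this set. Hence $X_\leq$ is stable under the $\delta_h$ and $T$, and the assertion follows.

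Now suppose that some leaf misses $X^\circ$. An irreducible component $X'$ of its Zariski closure is stable under the $\delta_h$ and $T$, and one of its two projections to $Y$ misses $Y^\circ$. Consider the homogeneous ideal of the corresponding copy of $R_0$ which vanishes on $X'$. It is non-zero and spanned by weight vectors, and by (\ref{EqDelta}) it is stable under ${\rm Lie}\,L$. Its zero set is therefore a non-empty proper $L$-stable subset of $Y$, which is impossible. \qed

\medskip
For $m\in M$ put
$$
Y_m(w_1,w_2)=\{(x,y)\in Y{\times}Y\mid x^{-1}m_ky\in B_kw_kB_k\ \mbox{ for }k=1,2\}.
$$
Lemmas \ref{LemOpen} and \ref{LemFlow} determine $n$ on all of $X$. Substituting in (\ref{EqTwoFlags}) gives:

\begin{Theorem}\label{ThmMain}
Assume (A.1)--(A.3), and let $m=(m_1,m_2)\in M$ be any character of $Z$. Then
$$
|\Irr(H_m)|=\frac1{|W_J|^2}\sum_{w_1\in W_1,\ w_2\in W_2}\chi\big(Y_m(w_1,w_2)\big)\,\big|\Lambda^{w_2^{-1}w_1}\big| .
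$$
\qed
\end{Theorem}

\section{Finite-Dimensional Quotients and Special Linkings}\label{SecApp}
Let $F\subseteq M$ be a finite subgroup. Its ideal in $Z$ generates a Hopf ideal of $H$. The quotient $H_F$ is a finite-dimensional pointed Hopf algebra, and as an algebra it is $\prod_{m\in F}H_m$.

Suppose that the datum of $u(\mathcal D,\lambda,\mu)$ arises from ours by passing to a finite group $\Gamma/\Gamma_0$ with $\Gamma_0\subseteq\ell\Gamma$. In \cite{AS} this algebra is obtained by equating the $\ell$-th powers of the root vectors with elements of the group algebra of $\ell\Gamma/\Gamma_0$. It is therefore $H_F$, where $F$ is the character group of $\ell\Gamma/\Gamma_0$, embedded in $M$ by means of $\mu$. The case $\mu=0$ is the case $F\subseteq T$.

\begin{Cor}
For every finite subgroup $F\subseteq M$, and so for all root vector parameters,
$$
|\Irr(H_F)|=\frac1{|W_J|^2}\sum_{m\in F}\ \sum_{w_1,w_2}\chi\big(Y_m(w_1,w_2)\big)\,\big|\Lambda^{w_2^{-1}w_1}\big| .
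$$
\qed
\end{Cor}

When $I_1=I_2$, the algebra $H$ is the De Concini--Kac quantum group of $G=G_1=G_2$. Let $W$ be its Weyl group and $B=B_1$. For $g\in G$ put $Y_{g,w}=\{y\in G/B\mid y^{-1}gy\in BwB\}$.

\begin{Cor}\label{CorSpringer}
Suppose $I_1=I_2$. Let $m\in M$ and $g=m_2^{-1}m_1$.
\begin{enumerate}
\item[a)] $\displaystyle|\Irr(H_m)|=\frac1{|W|}\sum_{w\in W}\chi(Y_{g,w})\,|\Lambda^w|$.
\item[b)] Suppose that the stabilizer in $W$ of each $\lambda\in\Lambda$ is conjugate to the Weyl group of a standard parabolic subgroup $P_\lambda$. Then
$$
|\Irr(H_m)|=\sum_{\lambda\in\Lambda/W}\chi\big((G/P_\lambda)^g\big).
$$
\end{enumerate}
\end{Cor}

\pf Fix $y$, and choose a maximal torus fixing the flags $m_1y$ and $m_2y$. As a function of $x$, the integrand of Theorem \ref{ThmMain} is invariant under this torus. Its integral is therefore its sum over the $|W|$ fixed points. At each of them $w_2^{-1}w_1$ is the relative position of $y$ and $gy$. This proves part a).

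Under convolution with respect to $\chi$, the $G$-invariant constructible functions on $G/B{\times}G/B$ form the group ring $\Z W$. By Fubini's theorem $\varphi\mapsto\int\varphi(y,gy)\,d\chi$ is a trace on this ring. Thus $\chi(Y_{g,w})$ is a class function of $w$, and the right side of part a) becomes
$$
\sum_{\lambda\in\Lambda/W}\frac1{|W_{P_\lambda}|}\sum_{w\in W_{P_\lambda}}\chi(Y_{g,w}).
$$
The union of the $Y_{g,w}$ with $w\in W_{P_\lambda}$ is a $P_\lambda/B$-bundle over $(G/P_\lambda)^g$. Part b) follows. \qed

\medskip
The hypothesis of part b) holds when $G$ is simple and simply connected and $\ell$ is also prime to the coefficients of the highest root \cite{So}. The regular orbits then contribute the Euler characteristic of the Springer fiber of $g$, as the modular theory \cite{BMR} suggests. Part a) needs no such hypothesis.

\begin{Ex}
Let $m\in T$. The integrand is invariant under $T$, and $w_1=w_2$ at each of the $|W_J|^2$ fixed points. So $|\Irr(H_m)|=|\Lambda|$, in agreement with the parameterization by characters in \cite{RS2}. If $J$ is empty then $Y$ is a point, and we recover the count of \cite{DL,DP}.
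\end{Ex}

\begin{Ex}
Let $G=SL_2$, $I_1=I_2$, and let $g$ be regular unipotent. Then $Y_{g,1}$ is a point and $Y_{g,s}$ is an affine line. So $H_m$ has $(\ell+1)/2$ irreducible modules.
\end{Ex}

\begin{Ex}
Let $\Gamma$ be the weight lattice of $SL_3$, with $3\nmid\ell$. Take $I_1=\{1,2\}$, $I_2=\{1,2'\}$ and $\alpha_{2'}=\alpha_2$. Then $G_1=G_2=SL_3$, only the first vertex is linked, and $Y$ is the projective line of $\C^2\subset\C^3$. Choose non-zero $\phi\in(\C^2)^*$ and $v\in\C^2$, and let
$$
m_1=\begin{pmatrix}1&0\\ \phi&1\end{pmatrix},\qquad m_2=\begin{pmatrix}1&v\\0&1\end{pmatrix}.
$$
The position $w_1$ depends only on which of $x,y$ equal $\ker\phi$, and $w_2$ only on which of them equal $\C v$.

If $\phi(v)\neq0$, the complement of these two points of $Y$ has Euler characteristic zero. So four points of $Y{\times}Y$ contribute, and $w_1=w_2$ at each of them. Thus $H_m$ has $\ell^2$ irreducible modules. If $\phi(v)=0$, there are four strata of Euler characteristic one, and $w_2^{-1}w_1$ is a $3$-cycle on each. Thus $H_m$ has exactly one irreducible module.
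\end{Ex}

\end{document}
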